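\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\eps{\varepsilon}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\ip#1#2{\langle #1,#2\rangle}

\title{Pauli Orbits of Mutually Unbiased Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 3$. We prove that a set of mutually unbiased bases of $\C^{2^n}$
that is invariant under the $n$-qubit Pauli group consists of stabilizer bases.
In particular, Alltop's construction has no analogue on three or more qubits,
as conjectured by Damski, Bistro\'n, Ponterio, Czartowski and \.Zyczkowski.

The same argument determines, for every $m\geq 2$, the Boolean functions whose
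derivatives of order $m$ in independent directions are all balanced.
\end{abstract}

\section{Introduction}

Two orthonormal bases of $\C^d$ are {\em unbiased} if
\begin{equation*}
|\ip{\phi}{\psi}|^2=\frac1d
\end{equation*}
whenever $\phi$ lies in the first and $\psi$ lies in the second.
A set of mutually unbiased bases has at most $d+1$ members, and it is
{\em complete} if it has exactly $d+1$.
Complete sets exist when $d=p^n$ is a prime power \cite{WF}.

The two classical constructions both give sets that are invariant under the
{\em Pauli group}, which is generated by the $n$-fold tensor products of powers
of the $p\times p$ shift and clock matrices.
In the first construction, every basis is the common eigenbasis of a maximal
abelian subgroup. These are the {\em stabilizer bases}, and complete sets of
them correspond to symplectic spreads \cite{BBRV, CCKS, Kantor}.
The second construction starts from one unit vector whose Pauli orbit consists
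of $d^2$ lines and splits into $d$ mutually unbiased bases.
We call such a vector a {\em fiducial vector}.

Alltop's cubic sequences \cite{Alltop} are fiducial vectors when $d$ is a prime
and $d\geq5$. Klappenecker and R\"otteler \cite{KR} extended them to all powers
of these primes, and Blanchfield \cite{Blanchfield} found fiducial vectors for
$d=2$ and $d=4$.
In \cite{DBPCZ}, Damski et al.\ used Galois rings to construct them for all
powers of $3$. They conjectured that there is none in the remaining dimensions
$d=2^n$ with $n\geq 3$. Their Conjecture~1 concerns vectors of a prescribed
form, and they propose the unrestricted statement as a stronger version.
Liu, Low and Yin \cite{LLY} had made a conjecture in the opposite direction:
for $n\neq 1,3$, the $n$-qubit states of maximal stabilizer R\'enyi entropy
should be precisely the fiducial vectors.

We prove the conjecture of Damski et al.\ in its unrestricted form.
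So a fiducial vector exists in dimension $p^n$ if and only if $p$ is odd or
$p^n\leq 4$, and the conjecture of Liu, Low and Yin fails for every $n\geq4$.
More generally, we show that for $d=2^n$ and $n\geq 3$, every Pauli-invariant
set of mutually unbiased bases, complete or not, consists of stabilizer bases.
Thus the invariant complete sets are exactly those given by symplectic spreads.
The corresponding problem for $d^2$ equiangular lines was solved by Godsil and
Roy \cite{GR}, who showed that an $n$-qubit Pauli orbit of this kind exists
only for $n=1$ and $n=3$.

As in \cite{GR}, we begin by using the fact that qubit Pauli operators are
Hermitian to obtain an integrality condition. Here it shows that, in suitable
coordinates, the entries of a fiducial vector are proportional to fourth roots
of unity. We then use a parity count of the kind that underlies Nyberg's bound
for vectorial bent functions \cite{Nyberg}.
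The main step is an induction on codimension. It shows that the sums of the
entries over all affine subspaces of positive dimension are divisible by
$(1+i)^{n/2}$, which is impossible for large $n$.

The induction also works over $\Z$. It shows that, for $n\geq m\geq 2$,
a Boolean function of $n$ variables can have all its $m$-th derivatives in
independent directions balanced only if $n=m+1$.
For functions of degree at most $m+1$, this follows from a theorem of Draisma
and Shaw \cite{DS} on alternating forms. We need no assumption on the degree.

From now on $V=\F_2^n$ and $d=2^n$. A {\em flat} is a coset of a subspace
of $V$. We regard an orthonormal basis as a set of $d$ lines, and inner
products are conjugate-linear in the first argument.

\section{Pauli Operators}
\label{SectionPauli}

The facts that precede Lemma~\ref{LemDichotomy} are standard, and
\cite{BBRV} and \cite{CCKS} contain fuller accounts.

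Let $\{e_x : x\in V\}$ be the standard basis of $\C^d$. For $a,b\in V$, put
\begin{equation*}
X(a)e_x=e_{x+a}
\quad\text{and}\quad
Z(b)e_x=(-1)^{b\cdot x}e_x.
\end{equation*}
We give $E=V\times V$ the symplectic form
\begin{equation*}
[(a,b),(a',b')]=a\cdot b'+a'\cdot b.
\end{equation*}
For $u=(a,b)\in E$, the {\em Pauli operator} $P_u$ is $X(a)Z(b)$ if
$a\cdot b=0$, and $iX(a)Z(b)$ if $a\cdot b=1$.
It is Hermitian and unitary. The product $P_uP_w$ is a scalar multiple of
$P_{u+w}$, and
\begin{equation*}
P_uP_w=(-1)^{[u,w]}P_wP_u,
\qquad
\tr(P_uP_w)=d\,\delta_{u,w}.
\end{equation*}

A subspace of $E$ on which the form vanishes is {\em isotropic}.
It has at most $d$ elements, and it is {\em Lagrangian} if it has exactly $d$.
If $L$ is Lagrangian, then the common eigenspaces of the operators $P_u$,
$u\in L$, are $d$ orthogonal lines. They form the {\em stabilizer basis} $B_L$,
and a unit vector on one of them is a {\em stabilizer state}.
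The Pauli operators permute the lines of $B_L$ transitively.
The bases $B_L$ and $B_{L'}$ are unbiased if and only if $L\cap L'=0$.
So complete sets of stabilizer bases correspond to {\em symplectic spreads},
that is, sets of $d+1$ Lagrangian subspaces meeting pairwise in $0$.

For every Lagrangian subspace $L$, there are a symplectic map $g$ of $E$ and a
unitary matrix $U$ such that
\begin{equation}
\label{EqnClifford}
g(L)=\{0\}\times V
\quad\text{and}\quad
UP_uU^*=\pm P_{g(u)} \quad\text{for all $u\in E$.}
\end{equation}

Given a unit vector $\psi$, we define
\begin{equation*}
p_\psi(u)=\ip{\psi}{P_u\psi}^2
\qquad\text{for $u\in E$.}
\end{equation*}
Then $0\leq p_\psi(u)\leq 1$ and $|\ip{P_u\psi}{P_w\psi}|^2=p_\psi(u+w)$.

\begin{lemma}
\label{LemSpectrum}
Let $\psi$ be a unit vector.
\begin{enumerate}
\item
For every $w\in E$,
\begin{equation}
\label{EqnSelfDual}
\sum_{u\in E}(-1)^{[u,w]}p_\psi(u)=d\,p_\psi(w).
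\end{equation}
In particular, $\sum_{u\in E}p_\psi(u)=d$.
\item
The set $S=\{u : p_\psi(u)=1\}$ is an isotropic subspace, and $p_\psi$
vanishes outside $S^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projection onto $\psi$ is
$\rho=\frac1d\sum_u\ip{\psi}{P_u\psi}P_u$, and both sides of
(\ref{EqnSelfDual}) are equal to $d\tr(\rho P_w\rho P_w)$.

We have $u\in S$ if and only if $P_u\psi=\pm\psi$, so $S$ is a subspace.
If $s\in S$ and $[u,s]=1$, then
\begin{equation*}
\ip{\psi}{P_u\psi}=\ip{P_s\psi}{P_uP_s\psi}=-\ip{\psi}{P_u\psi}.
\end{equation*}
Hence $p_\psi$ vanishes outside $S^\perp$, and it follows that
$S\subseteq S^\perp$.
\end{proof}

\begin{lemma}
\label{LemDichotomy}
Suppose $p_\psi$ takes its values in $\{0,1/d,1\}$.
Then either $\psi$ is a stabilizer state, or there is a Lagrangian subspace $L$
such that
\begin{equation}
\label{EqnFiducial}
p_\psi(u)=
\begin{cases}
0 & \text{if $u\in L\setminus\{0\}$,}\\
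1/d & \text{if $u\notin L$.}
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $S$ be as in Lemma~\ref{LemSpectrum} and let $s=|S|$.
If $s=d$, then $\psi$ is a stabilizer state, so we assume $s<d$.
Since $|S^\perp|=d^2/s$, we have
\begin{equation*}
d-s=\sum_{u\in S^\perp\setminus S}p_\psi(u)
\leq\frac1d\left(\frac{d^2}{s}-s\right)=\frac{(d-s)(d+s)}{sd}.
\end{equation*}
This gives $(s-1)(d-1)\leq 1$. As $s<d$, we conclude that $s=1$.

Let $L$ be the set consisting of $0$ and the zeros of $p_\psi$.
Then (\ref{EqnFiducial}) holds, and $\sum_u p_\psi(u)=d$ gives $|L|=d$.
For non-zero $w\in L$, the sum of $(-1)^{[u,w]}$ over all $u\in E$ is zero,
so (\ref{EqnSelfDual}) becomes
\begin{equation*}
1-\frac1d\sum_{u\in L}(-1)^{[u,w]}=0.
\end{equation*}
Thus $[u,w]=0$ for all $u,w\in L$. The span of $L$ is therefore isotropic
and has at most $d$ elements, so it equals $L$.
\end{proof}

\section{Sums over Flats}
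\label{SectionFlats}

For a function $f:V\to\C$, a flat $C$ and a vector $a\in V$, we write
\begin{equation*}
\sigma_f(C)=\sum_{x\in C}f(x)
\quad\text{and}\quad
\Delta_f(a)=\sum_{x\in V}f(x)\overline{f(x+a)}.
\end{equation*}
Replacing $x$ by $x+a$ shows that $\Delta_f(a)$ is real.

\begin{lemma}
\label{LemParity}
Let $0\leq k<n$. Suppose $|f(x)|=1$ for all $x$, and $\Delta_f(a)$ is an odd
multiple of $2^k$ for all $a\neq0$.
Then, for every non-zero subspace $W$ of $V$,
\begin{equation*}
\sum_{C\in V/W}|\sigma_f(C)|^2
\end{equation*}
is an odd multiple of $2^k$.
\end{lemma}
\begin{proof}
Expanding the squares gives
\begin{equation*}
\sum_{C\in V/W}|\sigma_f(C)|^2=\sum_{a\in W}\Delta_f(a)
=2^n+\sum_{a\in W\setminus\{0\}}\Delta_f(a).
\end{equation*}
The last sum has an odd number of terms, and $2^{k+1}$ divides $2^n$.
\end{proof}

We treat the complex and the real case together. Let
\begin{equation*}
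(\cO,\eps,r)=(\Z[i],\,i,\,1)
\quad\text{or}\quad
(\cO,\eps,r)=(\Z,\,-1,\,2),
\end{equation*}
and put $\pi=1-\eps$. In both cases $|\pi|^2=2^r$ and the ring $\cO/\pi\cO$ has
two elements. We call $\alpha\in\cO$ {\em odd} if $\pi$ does not divide it.
Then
\begin{equation}
\label{EqnOddNorm}
|\alpha|^2\equiv1\pmod{2^{r+1}}
\qquad\text{for all odd $\alpha\in\cO$.}
\end{equation}
Consequently, $|\alpha|^2$ is an odd multiple of $2^{rt}$ if and only if
$\alpha$ is $\pi^t$ times an odd element.

For a flat $H$, let $f^H$ be the function that equals $\eps f$ on $H$ and
equals $f$ elsewhere. For every flat $C$, we have
\begin{equation}
\label{EqnTwist}
\sigma_f(C)-\sigma_{f^H}(C)=\pi\sum_{x\in C\cap H}f(x).
\end{equation}

Let $t$ be a positive integer with $rt<n$.
A non-empty set $\cF$ of functions from $V$ to the units of $\cO$ is
{\em $t$-admissible} if every $f\in\cF$ satisfies the following conditions.
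\begin{enumerate}
\item
$\Delta_f(a)$ is an odd multiple of $2^{rt}$ for all $a\neq0$.
\item
$f^H\in\cF$ for every flat $H$ whose codimension lies between $1$ and $r$.
\end{enumerate}

\begin{lemma}
\label{LemDivisible}
If $\cF$ is $t$-admissible, then $\pi^t$ divides $\sigma_f(C)$ for every
$f\in\cF$ and every flat $C$ of positive dimension.
\end{lemma}
\begin{proof}
We use induction on the codimension $s$ of $C$, for all $f\in\cF$ at once.
By Lemma~\ref{LemParity} with $W=V$, the sum $\sigma_f(V)$ is $\pi^t$ times an
odd element for every $f\in\cF$. This settles the case $s=0$.

Suppose $1\leq s\leq r$. Then $f^C\in\cF$, and (\ref{EqnTwist}) gives
\begin{equation*}
\pi\,\sigma_f(C)=\sigma_f(V)-\sigma_{f^C}(V).
\end{equation*}
The difference of two odd elements is divisible by $\pi$, so the right side is
divisible by $\pi^{t+1}$. Hence $\pi^t$ divides $\sigma_f(C)$.

Now suppose $r<s<n$, and let $W$ be a subspace of codimension $s$.
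If $C$ and $C'$ are distinct cosets of $W$, then $C\cup C'$ is a flat of
codimension $s-1$. Choose an affine hyperplane $H$ that contains $C$ and is
disjoint from $C'$. The induction hypothesis, applied to $f$ and to $f^H$,
shows that $\pi^t$ divides both
\begin{equation*}
\sigma_f(C)+\sigma_f(C')
\quad\text{and}\quad
\eps\,\sigma_f(C)+\sigma_f(C').
\end{equation*}
On subtracting, we see that $\pi^{t-1}$ divides $\sigma_f(C)$.
So we may write
\begin{equation*}
\sigma_f(C)=\pi^{t-1}\tau(C),\quad \tau(C)\in\cO,
\qquad\text{for all $C\in V/W$,}
\end{equation*}
and $\pi$ divides $\tau(C)+\tau(C')$ whenever $C\neq C'$.
Therefore either all the $\tau(C)$ are divisible by $\pi$, as we want, or all
of them are odd.

In the second case, (\ref{EqnOddNorm}) and $s\geq r+1$ give
\begin{equation*}
\sum_{C\in V/W}|\tau(C)|^2\equiv 2^s\equiv 0\pmod{2^{r+1}}.
\end{equation*}
Then
\begin{equation*}
\sum_{C\in V/W}|\sigma_f(C)|^2=2^{r(t-1)}\sum_{C\in V/W}|\tau(C)|^2
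\end{equation*}
is divisible by $2^{rt+1}$. Since $W\neq0$, this contradicts
Lemma~\ref{LemParity}.
\end{proof}

\begin{theorem}
\label{ThmAdmissible}
If a $t$-admissible set exists, then $t=1$.
\end{theorem}
\begin{proof}
Take $f$ in the set and $a\neq0$. Let $C=\{0,a\}$, and let $H$ be an affine
hyperplane that contains $a$ but not $0$.
By (\ref{EqnTwist}) and Lemma~\ref{LemDivisible}, $\pi^t$ divides
\begin{equation*}
\sigma_f(C)-\sigma_{f^H}(C)=\pi f(a).
\end{equation*}
But $f(a)$ is a unit.
\end{proof}

\section{Boolean Functions}
\label{SectionBoolean}

Our first application uses the ring $\Z$. It is not needed in
Section~\ref{SectionResult}.

The {\em derivative} of $F:V\to\F_2$ in the direction $a$ is
\begin{equation*}
D_aF(x)=F(x)+F(x+a).
\end{equation*}
A function is {\em balanced} if it takes the values $0$ and $1$ equally often.
For $1\leq m\leq n$, we say that $F$ is {\em bent of order $m$} if
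$D_{a_1}\cdots D_{a_m}F$ is balanced whenever $a_1,\ldots,a_m$ are linearly
independent. (For dependent directions the derivative is zero.)
The case $m=1$ gives the usual bent functions, which exist for every even $n$.

\begin{lemma}
\label{LemOrderTwo}
If $n\geq2$ and $F$ is bent of order $2$, then $n=3$.
\end{lemma}
\begin{proof}
Let $\cF$ be the set of all functions $(-1)^G$, where $G:V\to\F_2$ is bent of
order $2$. For $f=(-1)^G\in\cF$ and $a\neq0$,
\begin{equation*}
\Delta_f(a)^2=\sum_{b\in V}\sum_{x\in V}(-1)^{D_bD_aG(x)}=2^{n+1},
\end{equation*}
because only $b=0$ and $b=a$ contribute.
So $n$ is odd and $\Delta_f(a)=\pm2^k$, where $k=(n+1)/2<n$.
By Lemma~\ref{LemParity}, the square $\sigma_f(V)^2$ is an odd multiple of
$2^k$. Hence $k=2t$ for some positive integer $t$.

The indicator function of a flat $H$ of codimension $1$ or $2$ has degree at
most $2$, so its second derivatives are constant.
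Adding it to $G$ therefore gives another bent function of order $2$, which
means that $f^H\in\cF$.
Thus $\cF$ is $t$-admissible for $(\cO,\eps,r)=(\Z,-1,2)$.
Theorem~\ref{ThmAdmissible} gives $t=1$, and so $n=3$.
\end{proof}

\begin{theorem}
\label{ThmBoolean}
Let $2\leq m\leq n$. A function $F:\F_2^n\to\F_2$ is bent of order $m$ if and
only if $n=m+1$ and $F$ takes the value $1$ an odd number of times.
\end{theorem}
\begin{proof}
Suppose $F$ is bent of order $m$. Let $a_1,\ldots,a_{m-2}$ be a basis of a
subspace $W$ of dimension $m-2$.
The function $D_{a_1}\cdots D_{a_{m-2}}F$ is constant on the cosets of $W$,
and the function that it induces on $V/W$ is bent of order $2$.
By Lemma~\ref{LemOrderTwo}, we have $n-m+2=3$.

Now let $n=m+1$ and let $F$ be arbitrary.
Independent vectors $a_1,\ldots,a_m$ span a hyperplane $H$, and
\begin{equation*}
D_{a_1}\cdots D_{a_m}F(x)=\sum_{y\in x+H}F(y).
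\end{equation*}
This function is balanced if and only if it takes different values on the two
cosets of $H$, that is, if and only if $\sum_{y\in V}F(y)=1$.
\end{proof}

\section{When the Pauli group permutes unbiased bases}
\label{SectionResult}

For $f:V\to\C$ and $a,b\in V$, let
\begin{equation*}
A_f(a,b)=\sum_{x\in V}(-1)^{b\cdot x}f(x)\overline{f(x+a)}.
\end{equation*}
We call $f$ an {\em Alltop function} if $|f(x)|=1$ for all $x$ and
\begin{equation*}
|A_f(a,b)|=\sqrt d
\qquad\text{for all $a\neq0$ and all $b$.}
\end{equation*}
The values of $f$ are not assumed to be roots of unity.

\begin{lemma}
\label{LemFourthRoots}
Let $n\geq2$, and let $f$ be an Alltop function with $f(0)=1$.
Then $n$ is even and $f$ takes its values in $\{\pm1,\pm i\}$.
\end{lemma}
\begin{proof}
Replacing $x$ by $x+a$ gives
\begin{equation*}
\overline{A_f(a,b)}=(-1)^{a\cdot b}A_f(a,b).
\end{equation*}
So $A_f(a,b)/\sqrt d$ lies in $\{\pm1,\pm i\}$ when $a\neq0$.
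By Fourier inversion,
\begin{equation*}
\sqrt d\,f(x)\overline{f(x+a)}
=\sum_{b\in V}(-1)^{b\cdot x}\frac{A_f(a,b)}{\sqrt d}
\end{equation*}
is a Gaussian integer. Its norm is $2^n$, so it is a unit times $(1+i)^n$
and its fourth power is $(-4)^n$. We obtain
\begin{equation}
\label{EqnFourth}
\frac{f(x)^4}{f(y)^4}=(-1)^n
\qquad\text{whenever $x\neq y$.}
\end{equation}
Taking $y=0$ shows that $f(x)^4=(-1)^n$ for all $x\neq0$.
Since $n\geq2$, we can also apply (\ref{EqnFourth}) to two distinct non-zero
vectors, and this gives $(-1)^n=1$.
\end{proof}

\begin{lemma}
\label{LemNoAlltop}
If there is an Alltop function on $\F_2^n$, then $n\leq2$.
\end{lemma}
\begin{proof}
Assume $n\geq2$, and let $\cF$ be the set of Alltop functions with values in
$\{\pm1,\pm i\}$. Any Alltop function can be rescaled so that $f(0)=1$.
Hence, by Lemma~\ref{LemFourthRoots}, $\cF$ is non-empty and $n=2t$ for some
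$t\geq1$. We show that $\cF$ is $t$-admissible for $(\cO,\eps,r)=(\Z[i],i,1)$.

Let $f\in\cF$ and $a\neq0$. The number $\Delta_f(a)=A_f(a,0)$ is real, so it
equals $\pm2^t$. This is the first condition.

For the second, let $H$ be an affine hyperplane and let $\ell:V\to\{0,1\}$ be
its indicator function. Then $f^H=i^{\ell}f$, and there is a vector $c\neq0$
such that $(-1)^{\ell(x)}=\pm(-1)^{c\cdot x}$, with a sign independent of $x$.
If $c\cdot a=0$, then $\ell(x+a)=\ell(x)$, and so
\begin{equation*}
A_{f^H}(a,b)=A_f(a,b).
\end{equation*}
If $c\cdot a=1$, then $\ell(x+a)=1-\ell(x)$. In this case
$i^{\ell(x)-\ell(x+a)}=-i(-1)^{\ell(x)}$, and so
\begin{equation*}
A_{f^H}(a,b)=\pm i\,A_f(a,b+c).
\end{equation*}
Therefore $f^H\in\cF$. Now Theorem~\ref{ThmAdmissible} gives $t=1$.
\end{proof}

\begin{theorem}
\label{ThmMain}
Let $n\geq3$, and let $\psi$ be a unit vector in $\C^{2^n}$ such that
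\begin{equation*}
|\ip{\psi}{P_u\psi}|^2\in\{0,\,2^{-n},\,1\}
\qquad\text{for all $u\in E$.}
\end{equation*}
Then $\psi$ is a stabilizer state.
\end{theorem}
\begin{proof}
If it is not, then (\ref{EqnFiducial}) holds for some Lagrangian subspace $L$,
by Lemma~\ref{LemDichotomy}.
After replacing $\psi$ by $U\psi$, with $U$ as in (\ref{EqnClifford}), we may
assume that $L=\{0\}\times V$.
Write $\psi=d^{-1/2}\sum_x f(x)e_x$. Then
\begin{equation*}
\ip{\psi}{X(a)Z(b)\psi}=\frac1d A_f(a,b).
\end{equation*}
For $a=0$, it follows from (\ref{EqnFiducial}) that the Fourier transform of
$|f|^2$ vanishes at every $b\neq0$. So $|f|$ is constant, and equal to $1$.
For $a\neq0$, it follows that $|A_f(a,b)|=\sqrt d$.
Thus $f$ is an Alltop function, contrary to Lemma~\ref{LemNoAlltop}.
\end{proof}

A fiducial vector satisfies the hypothesis on $\ip{\psi}{P_u\psi}$ in this
theorem. Its orbit has $d^2$ lines, whereas the orbit of a stabilizer state has
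only $d$. This proves the conjecture of \cite{DBPCZ}.

\begin{corollary}
\label{CorFiducial}
For $n\geq3$, the $n$-qubit Pauli group has no fiducial vector.
\qed
\end{corollary}

\begin{theorem}
\label{ThmInvariant}
Let $n\geq3$, and let $\cM$ be a set of mutually unbiased bases of $\C^{2^n}$
that is invariant under the Pauli group.
Then every member of $\cM$ is a stabilizer basis.
In particular, if $\cM$ is complete, then $\cM=\{B_L : L\in\Sigma\}$ for a
symplectic spread $\Sigma$ of $\F_2^{2n}$.
\end{theorem}
\begin{proof}
Let $\psi$ be a unit vector on a line of $B\in\cM$.
The vector $P_u\psi$ lies on a line of $P_uB\in\cM$.
So $p_\psi(u)\in\{0,1\}$ if $P_uB=B$, and $p_\psi(u)=1/d$ otherwise.
By Theorem~\ref{ThmMain}, $\psi$ is a stabilizer state, and its orbit is a
stabilizer basis $B_L$.
Then $p_\psi$ takes only the values $0$ and $1$, so $P_uB=B$ for all $u$.
Hence $B$ contains the $d$ lines of $B_L$, and $B=B_L$.
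\end{proof}

Orthogonal Cartan subalgebras, studied in \cite{KT}, are a non-unitary version
of unbiased bases. The result holds for them as well.

\begin{corollary}
Let $n\geq3$. Suppose a set of Cartan subalgebras of $\mathfrak{sl}_{2^n}(\C)$
is pairwise orthogonal for the Killing form and is invariant under conjugation
by the Pauli operators.
Then each of its members is spanned by $\{P_u : u\in L\setminus\{0\}\}$ for some
Lagrangian subspace $L$.
\end{corollary}
\begin{proof}
A Cartan subalgebra is the traceless part of the span of a unique set of $d$
idempotents of rank one with sum $I$.
For distinct idempotents $\rho$ and $\rho'$, we have $\tr(\rho\rho')=0$ if they
belong to the same subalgebra, and $\tr(\rho\rho')=1/d$ if they belong to
orthogonal ones. Since $\rho$ has rank one,
\begin{equation*}
\tr(\rho P_u)^2=\tr(\rho\,P_u\rho P_u)\in\{0,1/d,1\}
\qquad\text{for all $u\in E$.}
\end{equation*}
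So $\rho=\frac1d\sum_u\tr(\rho P_u)P_u$ has real coefficients and is Hermitian.
The subalgebras therefore come from an invariant set of mutually unbiased
bases, and Theorem~\ref{ThmInvariant} applies.
\end{proof}

For $\alpha\geq 2$, the stabilizer R\'enyi entropy of a unit vector is
\begin{equation*}
M_\alpha(\psi)=\frac{1}{1-\alpha}
\ln\left(\frac1d\sum_{u\in E}p_\psi(u)^\alpha\right).
\end{equation*}
It is continuous, so it attains its maximum.
The conjecture in \cite{LLY} asserts that, for $n\neq1,3$, the maximizers are
exactly the fiducial vectors.
By Corollary~\ref{CorFiducial}, this is false for every $n\geq4$.
The conditional form of that conjecture, which assumes that fiducial vectors
exist, is vacuous for these $n$.
Our argument does not determine the maximum of $M_\alpha$.

The bound $n\geq3$ is sharp. The functions with values
\begin{equation*}
\left(1,\ \frac{1+i}{\sqrt2}\right)
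\quad\text{and}\quad
(1,\ 1,\ 1,\ i)
\end{equation*}
are Alltop functions for $n=1$ and $n=2$, and after normalization they are
fiducial vectors; see \cite{Blanchfield} and \cite{LLY}.
Together with the constructions of \cite{KR} and \cite{DBPCZ} for odd primes,
this shows that the Pauli group in dimension $p^n$ has a fiducial vector
if and only if $p$ is odd or $p^n\leq4$.

\begin{thebibliography}{99}

\bibitem{Alltop}
W.~O. Alltop,
Complex sequences with low periodic correlations,
{\em IEEE Trans. Inform. Theory} 26 (1980), 350--354.

\bibitem{BBRV}
S.~Bandyopadhyay, P.~O. Boykin, V.~Roychowdhury and F.~Vatan,
A new proof for the existence of mutually unbiased bases,
{\em Algorithmica} 34 (2002), 512--528.

\bibitem{Blanchfield}
K.~Blanchfield,
Orbits of mutually unbiased bases,
{\em J. Phys. A} 47 (2014), 135303.

\bibitem{CCKS}
A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor and J.~J. Seidel,
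$\Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets,
{\em Proc. London Math. Soc.} 75 (1997), 436--480.

\bibitem{DBPCZ}
B.~S. Damski, R.~Bistro\'n, D.~Ponterio, J.~Czartowski and K.~\.Zyczkowski,
Product Weyl--Heisenberg covariant mutually unbiased bases and extremal
non-stabilizerness,
arXiv:2603.15550 (2026).

\bibitem{DS}
J.~Draisma and R.~Shaw,
Singular lines of trilinear forms,
{\em Linear Algebra Appl.} 433 (2010), 690--697.

\bibitem{GR}
C.~Godsil and A.~Roy,
Equiangular lines, mutually unbiased bases, and spin models,
{\em European J. Combin.} 30 (2009), 246--262.

\bibitem{Kantor}
W.~M. Kantor,
MUBs inequivalence and affine planes,
{\em J. Math. Phys.} 53 (2012), 032204.

\bibitem{KR}
A.~Klappenecker and M.~R\"otteler,
Constructions of mutually unbiased bases,
in {\em Finite Fields and Applications},
Lecture Notes in Comput. Sci. 2948, Springer, 2004, 137--144.

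\bibitem{KT}
A.~I. Kostrikin and P.~H. Tiep,
{\em Orthogonal Decompositions and Integral Lattices},
de Gruyter, Berlin, 1994.

\bibitem{LLY}
Q.~Liu, I.~Low and Z.~Yin,
Maximal magic for two-qubit states,
arXiv:2502.17550 (2025).

\bibitem{Nyberg}
K.~Nyberg,
Perfect nonlinear S-boxes,
in {\em Advances in Cryptology, EUROCRYPT '91},
Lecture Notes in Comput. Sci. 547, Springer, 1991, 378--386.

\bibitem{WF}
W.~K. Wootters and B.~D. Fields,
Optimal state-determination by mutually unbiased measurements,
{\em Ann. Physics} 191 (1989), 363--381.

\end{thebibliography}

\end{document}
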